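# Optimal Seeding Is NP-Hard for Monotonic Win Probabilities, Even in the Bradley–Terry Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vu, Altman and Shoham (2009) asked how hard it is to seed a balanced knockout tournament so as to maximize a given player's chance of winning. They left open the case of monotonic win probabilities, where the players are ranked and a stronger player is always a harder opponent. We prove that this case is strongly NP-complete. Finding an optimal seeding is NP-hard in every smooth rating model, including Bradley–Terry, Elo and Thurstone. This holds even if the favorite is the strongest player and every match is arbitrarily close to a fair coin flip. For general monotonic matrices with positive entries, we also prove that the optimum is NP-hard to approximate within $2^{L^{1-\varepsilon}}$, where $L$ is the input length.

## 1. Introduction

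There are $n=2^d$ players, one of whom is the favorite $v^*$. Player $u$ beats player $v$ with probability $P_{uv}=1-P_{vu}$, independently across matches. A *seeding* $\sigma$ assigns the players bijectively to the leaves of a complete binary tree, which is then played as a knockout tournament. Let $\Phi_\sigma$ be the probability that $v^*$ wins, and let $\mathrm{OPT}=\max_\sigma\Phi_\sigma$.

*Probabilistic Tournament Fixing* (PTF) asks whether $\mathrm{OPT}$ is at least a given rational threshold. It is in NP, since $\Phi_\sigma$ can be computed in polynomial time [11].

Put $P_{ii}=1/2$. The matrix $P$ is *monotonic*, or strongly stochastically transitive, if the players can be numbered from strongest to weakest so that $P_{ij}\le P_{i,j+1}$ for all $i$ and all $j<n$. This is the standard assumption in the literature on seeding.

### Previous results

Vu, Altman and Shoham [11] proved that PTF is NP-complete. They also proved hardness for *$\varepsilon$-monotonic* matrices, in which the monotonicity inequalities may fail by an additive $\varepsilon>0$. They left the monotonic case open. To our knowledge it has remained open, and their $\varepsilon$-monotonic theorem is the closest previous result. Konicki and Vassilevska Williams [7] later used the same relaxation for a version with bribery.

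For monotonic matrices, Horen and Riezman [6] analyzed tournaments with four and eight players, and Vu and Shoham [12] gave heuristics for larger ones. Blažej et al. [2] gave a parameterized algorithm for PTF when the matrix is nearly deterministic and nearly acyclic.

For 0/1 matrices, Aziz et al. [1] proved NP-completeness. Liu, Peng, Wang and Xiao [8] recently showed that this persists when the players who beat $v^*$ are linearly ordered, and so are the players whom $v^*$ beats. These reductions need cyclic match outcomes, since the problem is trivial for monotonic 0/1 matrices.

### New results

A *rating model* on an open interval $I$ is a $C^3$ function $f:I\times I\to(0,1)$ with
$$f(s,t)+f(t,s)=1\qquad\text{and}\qquad \partial_1f>0 .$$
A player rated $s$ beats a player rated $t$ with probability $f(s,t)$. Every resulting matrix is monotonic. Examples are the Bradley–Terry model $s/(s+t)$, its logistic (Elo) form, the Thurstone model (the normal distribution function evaluated at $s-t$), and the linear model $(1+s-t)/2$ on $(0,1)$.

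**Theorem 1.** *Fix a rating model $f$ and rationals $r_0<r_1$ and $\rho$ in $I$. Consider instances in which the favorite has rating $\rho$ and all other players have rational ratings in $[r_0,r_1]$, with numerators and denominators written in unary.*

1. *There is a constant $C$ such that finding a seeding with $\Phi_\sigma\ge\mathrm{OPT}-n^{-C}$ is NP-hard. In particular, there is no FPTAS unless P = NP.*
2. *If $f$ is a rational function with rational coefficients, then PTF on these instances is strongly NP-complete.*

Applying this to the Bradley–Terry model, with $r_0,r_1,\rho$ close together, settles the open problem.

**Corollary.** *For every $\varepsilon>0$, PTF is strongly NP-complete on monotonic matrices with all entries in $[\frac12-\varepsilon,\frac12+\varepsilon]$. This holds even for Bradley–Terry matrices in which the favorite is the unique strongest player. It also holds when the favorite is the unique weakest player.*

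In particular, it is NP-hard to find the seeding under which the best player is most likely to win.

**Theorem 2.** *For every $\varepsilon\in(0,1)$, it is NP-hard to approximate $\mathrm{OPT}$ within a factor $2^{L^{1-\varepsilon}}$ on monotonic matrices with entries in $(0,1)$. Here $L$ is the length of the input in binary.*

Theorem 2 is nearly tight. On these instances, every $\Phi_\sigma$ is at least a product of $n-1$ entries from distinct positions of $P$. Hence every seeding is a $2^L$-approximation.

### Method

Our starting point is the halving argument behind the "special instances" of Liu et al. [8]. In those instances, a set of $2^h$ dangerous players can at best be halved in each round. A winning seeding must therefore put them all in one subtree. The hard instance is forced into the adjacent subtree, whose winner must eliminate the last dangerous player.

In a rating model every upset is possible, so no seeding can be excluded by counting survivors. We prove a probabilistic halving lemma that instead forces this layout in every near-optimal seeding (Section 2).

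A monotonic matrix cannot contain an arbitrary tournament, so we also need a different hard instance for the adjacent subtree. We fill it with players of almost equal rating. To second order, making their winner strong is an NP-hard balancing problem (Section 3). Section 4 combines these facts to prove Theorem 1. Section 5 proves Theorem 2, using another tight count to force the shape of the tournament.

### Notation

A *block* is the set of leaves below a node of the binary tree. We identify a block with the players seeded in it. The favorite's successive opponents are the winners $W_1,\dots,W_d$ of disjoint blocks $B_1,\dots,B_d$, where $|B_l|=2^{l-1}$. By independence,
$$\Phi_\sigma=\prod_{l=1}^d\mathbb E\,[P_{v^*W_l}].\tag{1}$$

## 2. A probabilistic halving lemma

Suppose there are two kinds of players, *giants* and *commoners*, and a giant beats a commoner with probability $q\in(\frac12,1)$. Put $p=1-q$, and define $\lambda\in(0,1)$ by $2^{-\lambda}=q$.

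**Lemma 3.** *Suppose that a fraction $\alpha$ of the players in a block of size $s$ are giants. Let $u$ be the probability that a giant wins the block.*

1. *We have $u\ge\alpha^\lambda$.*
2. *Let $\alpha=2^{-k}$. If the giants form a sub-block, then $u=q^k$. Otherwise $u\ge q^k\bigl(1+(q-p)\lambda s^{-2}\bigr)$.*

*Proof.* If giants win the two halves with probabilities $u_1$ and $u_2$, then
$$u=q(u_1+u_2)-(q-p)u_1u_2=qu_1+pu_2+(q-p)u_2(1-u_1).$$
This expression is increasing in each variable on $[0,1]^2$.

We prove part 1 by induction on $s$. The case $s=1$ is trivial. Let the two halves have giant fractions $x\ge y$, so that $\alpha=(x+y)/2$. Concavity gives
$$(x+y)^\lambda-x^\lambda\le(2y)^\lambda-y^\lambda=(p/q)\,y^\lambda .$$
Multiplying by $q$ gives $\alpha^\lambda\le qx^\lambda+py^\lambda$. By induction $u_1\ge x^\lambda$ and $u_2\ge y^\lambda$. Therefore
$$u\ge\alpha^\lambda+(q-p)\,y^\lambda(1-x^\lambda),\tag{2}$$
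which proves part 1.

For part 2, suppose first that the giants form a sub-block. Their survivor must beat $k$ commoners, so $u=q^k$.

Otherwise, let $B$ be the smallest sub-block containing all $\alpha s$ giants. It has size $2^j\alpha s$ for some $1\le j\le k$. Each half of $B$ contains a giant and has size at least $\alpha s$, so each half also contains a commoner. The giant fractions of the halves thus satisfy $1/s\le y\le x\le1-1/s$. Hence $y^\lambda\ge1/s$ and $1-x^\lambda\ge\lambda(1-x)\ge\lambda/s$.

By (2), a giant wins $B$ with probability at least $q^j+(q-p)\lambda s^{-2}$. The remaining rounds multiply this probability by $q^{k-j}$, which gives the claim. ∎

The concavity step resembles the analysis of bold play by Dubins and Savage [4]. Chatterjee et al. [3] used the same two-class recursion for the opposite problem of maximizing $u$.

## 3. Balancing numbers on a binary tree

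Arrange numbers $x_1,\dots,x_N$, where $N=2^h$, on the leaves of a complete binary tree. Write $x(B)$ for their sum over a block $B$. The *energy* of the arrangement is
$$\mathcal E=\sum_{B:\ |B|\ge2}\frac{x(B)^2}{|B|}.$$
If the $x_i$ are integers, then $\mathcal E$ is a multiple of $1/N$.

**Lemma 4.** *Given $N=2^h$, integers $x_1,\dots,x_N\in\{1,\dots,N\}$ and $E^*\in\frac1N\mathbb Z$, it is NP-hard to decide whether some arrangement has energy at most $E^*$.*

*Proof.* We reduce from Numerical 3-Dimensional Matching, which is NP-complete even with numbers in unary [5, problem SP16]. After the target sum is subtracted from the third list, it reads as follows. Given integers $a_i,b_i,c_i$ for $1\le i\le m$, are there permutations $\pi,\tau$ with $a_i+b_{\pi(i)}+c_{\tau(i)}=0$ for all $i$?

Let $T$ be the maximum of 1 and the absolute values of these integers. Put $M=10mT$ and $H=10mM$. For each $i$, create the eight numbers
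$$H+M+a_i,\quad -H+b_i,\quad 2H-M+3c_i,\quad -2H,$$
$$2H+2M-2c_i,\quad -2H,\quad 2H-2M,\quad -2H .$$
Pad with zeros to obtain $N$ numbers, where $N$ is the least power of two with $N\ge6H$. Define
$$K=\sum_{i=1}^m\Bigl[M^2+2M(a_i+b_i)+(M-3c_i)^2+(2M-2c_i)^2+4M^2\Bigr],$$
$$E^*=\frac K2+\frac52\sum_{i=1}^m c_i^2 .$$
Since $T\le M/10$, we have $K\le11.93\,mM^2$ and $E^*<6mM^2$. We will shift the numbers into $\{1,\dots,N\}$ at the end.

Suppose an arrangement has energy at most $E^*$.

*Blocks of size two.* Each number is within $3M$ of one of $0,\pm H,\pm2H$. If these multiples of $H$ fail to cancel in some pair, that pair contributes at least $(H-6M)^2/2\ge8m^2M^2>E^*$. So they cancel in every pair. Apart from zeros, the pair sums are therefore
$$M+y_i,\qquad -M+3c_i,\qquad 2M-2c_i,\qquad -2M\qquad(1\le i\le m),$$
where $y_i=a_i+b_{\pi(i)}$ for some permutation $\pi$. The pairs contribute exactly $\frac12\bigl(K+\sum_i y_i^2\bigr)$.

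*Blocks of size four.* Each pair sum is within $3T$ of one of $0,\pm M,\pm2M$. If these multiples of $M$ fail to cancel in some block of size four, that block contributes at least
$$(M-6T)^2/4\ge4m^2T^2>\tfrac52\textstyle\sum_i c_i^2,$$
and the energy exceeds $E^*$. So they cancel in every such block. Apart from zeros, the block sums are therefore $y_i+3c_{\tau(i)}$ and $-2c_i$ for $1\le i\le m$, where $\tau$ is a permutation.

Blocks of sizes two and four together contribute
$$\frac K2+\sum_i\Bigl[\frac{y_i^2}{2}+\frac{(y_i+3c_{\tau(i)})^2}{4}+c_{\tau(i)}^2\Bigr]=E^*+\frac34\sum_i\bigl(y_i+c_{\tau(i)}\bigr)^2.\tag{3}$$
Hence $\pi,\tau$ solve the matching instance.

Conversely, given a solution $\pi,\tau$, form blocks of sizes two and four as above. By (3) they contribute $E^*$. For each $i$, join the block of sum $y_i+3c_{\tau(i)}=2c_{\tau(i)}$ to the block of sum $-2c_{\tau(i)}$. Every block of size at least eight then has sum zero, so the energy is $E^*$.

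Finally, all the numbers have absolute value less than $3H$. Adding $3H$ to each puts them in $\{1,\dots,N\}$. If $S$ is their original sum, this adds $h(6HS+9H^2N)$ to the energy of every arrangement. Add the same integer to $E^*$. ∎

The next lemma shows that energy controls the strength of the winner in a nearly even field.

**Lemma 5.** *Let $f$ be a rating model and put $\kappa=\partial_1f(r_0,r_0)$. Fix an arrangement of $N=2^h$ players with ratings $r_0+\delta x_i$. Let $\mathcal E$ be the energy of the $x_i$, and let $R$ be the rating of the winner. Put $S=\sum x_i$ and $Q=\sum x_i^2$. For every $C^3$ function $g$, as $\delta\to0$,*
$$\mathbb E\,g(R)=g(r_0)+\delta\,\frac{g'(r_0)S}{N}+\delta^2\left[\frac{g''(r_0)Q}{2N}+\frac{2\kappa g'(r_0)}{N}\Bigl((h+1)Q-\frac{S^2}{N}-\mathcal E\Bigr)\right]+O(\delta^3).$$

*Proof.* We have $f(r_0+\delta x,r_0+\delta y)=\frac12+\kappa\delta(x-y)+O(\delta^2)$. At $\delta=0$, the winner of each block is uniformly distributed in that block.

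Let $m_{i,l}$ be the mean of $x$ over the block supplying player $i$'s opponent in round $l$. By the product formula (1), applied to player $i$,
$$\Pr[i\text{ wins}]=\frac1N\Bigl(1+2\kappa\delta\sum_{l=1}^h(x_i-m_{i,l})\Bigr)+O(\delta^2).$$
Substitute this into
$$\mathbb E\,g(R)=g(r_0)+\sum_i\Pr[i\text{ wins}]\,\Bigl(\delta g'(r_0)x_i+\tfrac12\delta^2g''(r_0)x_i^2\Bigr)+O(\delta^3).$$
It remains to show that $\sum_{i,l}x_im_{i,l}=\mathcal E-Q+S^2/N$. A block $B$ with halves $B',B''$ contributes
$$\frac{2x(B')x(B'')}{|B'|}=2\,\frac{x(B)^2}{|B|}-\frac{x(B')^2}{|B'|}-\frac{x(B'')^2}{|B''|}$$
to that sum. Summing over all $B$ with $|B|\ge2$ gives $2\mathcal E-(\mathcal E+Q-S^2/N)$, as required. ∎

We use Lemma 5 only to identify Taylor coefficients. A remainder bound that is uniform over instances is proved below.

## 4. Proof of Theorem 1

### The construction

Define the constants
$$q=f(r_1,r_0),\quad p=1-q,\quad a=f(\rho,r_0),\quad b=f(\rho,r_1),\quad\theta=1-b/a,$$
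$$\kappa=\partial_1f(r_0,r_0),\qquad\eta=\partial_1f(r_0,r_1),\qquad\zeta=\partial_1f(r_0,\rho).$$
Then $\frac12<q<1$, $0<b<a<1$, and $\kappa,\eta,\zeta>0$. Let $\lambda$ be as in Section 2. Fix an integer $k\ge1$ such that
$$\theta q^k<p\qquad\text{and}\qquad\gamma:=q^{k-1}\eta(a-b)-2^{1-k}p\,\zeta>0.\tag{4}$$
Both conditions hold for all large $k$, because $\frac12<q<1$. For example, $k=1$ works for Bradley–Terry with $(r_0,r_1,\rho)=(1,3,4)$, where $\theta q=3/14<1/4$ and $\gamma=1/350$. All constants in this section depend only on $f,r_0,r_1,\rho$.

Take an instance $(x_1,\dots,x_N,E^*)$ from Lemma 4, with $N=2^h$, $S=\sum x_i$ and $Q=\sum x_i^2$. Create $n=2^d=2^{k+1}N$ players:

- the favorite, rated $\rho$;
- $N$ *giants*, rated $r_1$;
- $N$ *items*, rated $r_0+\delta x_1,\dots,r_0+\delta x_N$;
- $n-2N-1$ *fillers*, rated $r_0$.

Items and fillers together are the *commoners*. We choose $\delta>0$ at the end, and write $\Phi_\sigma(\delta)$ for the favorite's winning probability.

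Call a seeding *clustered* if the giants form a sub-block of $B_d$. The rest of $B_d$ then splits into blocks $C_1,\dots,C_k$, where $|C_j|=2^{j-1}N$. These supply the successive opponents of the surviving giant. Call a clustered seeding *canonical* if the items form $C_1$.

We compare seedings by their Taylor coefficients at $\delta=0$.

### Order zero: the giants form a block

**Lemma 6.** *Put $A_0=a^d(1-\theta q^k)$. If $\sigma$ is clustered, then $\Phi_\sigma(0)=A_0$. Otherwise $\Phi_\sigma(0)\le A_0-\Omega(a^dn^{-2})$.*

*Proof.* Let $u_l$ be the probability that a giant wins $B_l$ when $\delta=0$. By (1),
$$\Phi_\sigma(0)=a^d\prod_{l=1}^d(1-\theta u_l).$$
If all giants lie in $B_d$, their fraction there is $2^{-k}$, and the claim follows from Lemma 3(2).

Otherwise, let $zn/2\ge1$ be the number of giants outside $B_d$. By Lemma 3(1) and the subadditivity of $t\mapsto t^\lambda$,
$$u_d\ge(2^{-k}-z)^\lambda\ge q^k-z^\lambda .$$
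Each other block $B_l$ has size at most $n/4$, so their giant fractions sum to at least $2z$. Hence $\sum_{l<d}u_l\ge(2z)^\lambda=z^\lambda/q$.

Put $w=\theta z^\lambda$, so that $\theta/n\le w\le1$. Then
$$\prod_{l<d}(1-\theta u_l)\le e^{-w/q}\le\frac1{1+w/q}.$$
It follows that
$$\frac{\Phi_\sigma(0)}{a^d}\le\frac{1-\theta q^k+w}{1+w/q}=1-\theta q^k-\frac{w\,(p-\theta q^k)}{q+w}.$$
By (4), the subtracted fraction is $\Omega(1/n)$. ∎

### Order one: the items form the adjacent block

**Lemma 7.** *Put $A_1=a^{d-1}\gamma S/N$. If $\sigma$ is canonical, then $\Phi_\sigma'(0)=A_1$. If $\sigma$ is clustered but not canonical, then $\Phi_\sigma'(0)\le A_1-a^{d-1}\gamma/(2N)$.*

*Proof.* Fix a clustered seeding. Define the *weight* of a commoner's leaf to be the partial derivative of the favorite's winning probability with respect to the rating at that leaf, evaluated when all commoners are rated $r_0$. By the chain rule,
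$$\Phi_\sigma'(0)=\sum_i x_i\cdot(\text{weight of the leaf of item }i).$$
To compute the weights, we vary the ratings in one block at a time.

Consider $B_l$ with $l<d$. By (1), the winning probability is a positive constant times $\mathbb E f(\rho,R)$, where $R$ is the rating of the winner of $B_l$. By Lemma 5, each leaf of $B_l$ has negative weight.

Now consider $C_j$. The winning probability is $a^{d-1}\,\mathbb E\,g_j(R)$, where $R$ is the rating of the winner of $C_j$. Here $g_j(y)$ is the favorite's chance in the final given $R=y$, with all commoners outside $C_j$ rated $r_0$.

The winner of $C_j$ next meets a giant with probability $q^{j-1}$, and otherwise meets a player rated $r_0$. The survivor of that match must beat $k-j$ players rated $r_0$ to reach the final. If the survivor is rated $y$, the favorite's chance in the final is therefore $a-F_j(y)$, where
$$F_j(y)=f(y,r_0)^{k-j}\bigl(a-f(\rho,y)\bigr).$$
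Note that
$$F_j(r_0)=0,\qquad F_j'(r_0)=2^{j-k}\zeta,\qquad F_j(r_1)=q^{k-j}(a-b).$$
Consequently,
$$g_j(y)=a-q^{j-1}\bigl[f(y,r_1)F_j(y)+f(r_1,y)F_j(r_1)\bigr]-(1-q^{j-1})f(y,r_0)F_j(y).$$
Differentiating gives
$$g_j'(r_0)=q^{k-1}\eta(a-b)-2^{j-k}\zeta\Bigl[p\,q^{j-1}+\tfrac12(1-q^{j-1})\Bigr].$$
The last bracket is at least $p$, with equality for $j=1$. Thus $g_1'(r_0)=\gamma$, and $g_j'(r_0)\le\gamma$ for all $j$.

By Lemma 5, each leaf of $C_j$ has weight $a^{d-1}g_j'(r_0)/(2^{j-1}N)$. So the leaves of $C_1$ have weight $a^{d-1}\gamma/N>0$, and every other commoner's leaf has at most half that weight. Since every $x_i\ge1$, the lemma follows. ∎

### Order two: the items minimize energy

For a canonical seeding we have exactly $\Phi_\sigma(\delta)=a^{d-1}\mathbb E\,g_1(R)$, where $R$ is the rating of the winner of $C_1$. Let $\mathcal E$ be the energy of the arrangement of the $x_i$ in $C_1$. By Lemma 5, the coefficient of $\delta^2$ is
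$$A_2(\mathcal E)=a^{d-1}\left[\frac{g_1''(r_0)Q}{2N}+\frac{2\kappa\gamma}{N}\Bigl((h+1)Q-\frac{S^2}{N}-\mathcal E\Bigr)\right].$$
Increasing the energy by $1/N$ decreases $A_2$ by
$$2a^{d-1}\kappa\gamma/N^2.\tag{5}$$

### Choosing $\delta$

Let $0\le\delta\le(r_1-r_0)/N$. All ratings then lie in the fixed compact set $[r_0,r_1]\cup\{\rho\}$. On pairs from this set, $f$ is bounded away from zero and its derivatives up to order three are bounded. Hence there is a constant $\Lambda$ such that every match probability $\varphi(\delta)$ satisfies $|\varphi^{(j)}|\le(\Lambda N)^j\varphi$ for $j\le3$.

The function $\Phi_\sigma$ is a sum, over the outcomes won by the favorite, of products of $n-1$ match probabilities. The Leibniz rule gives
$$|\Phi_\sigma^{(j)}(\delta)|\le(\Lambda nN)^j\,\Phi_\sigma(\delta)\le(\Lambda n^2)^j\qquad(j\le3).$$
Also $a^d=n^{-\log_2(1/a)}$. So there is an integer constant $c$ such that $D=n^c$ has the following properties:

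- $D\ge\max\{4,\ N/(r_1-r_0)\}$.
- The gaps in Lemma 6, Lemma 7 and (5) are all at least $1/D$.
- $|\Phi_\sigma^{(j)}|\le D$ on the above range of $\delta$, for all $\sigma$ and all $j\le3$.

Set $\delta=D^{-3}$. All ratings now have polynomially bounded numerators and denominators. The construction takes polynomial time and never evaluates $f$.

By Taylor's theorem, each canonical seeding is better than each non-clustered seeding by at least
$$D^{-1}-2D\delta>D^{-8}.$$
It is better than each clustered, non-canonical seeding by at least
$$\delta D^{-1}-D\delta^2=D^{-4}-D^{-5}>D^{-8}.$$
Put $\Psi(E)=A_0+\delta A_1+\delta^2A_2(E)$. For a canonical seeding of energy $\mathcal E$, and for every $E$,
$$|\Phi_\sigma(\delta)-\Psi(\mathcal E)|\le\tfrac16D^{-8},\qquad\Psi(E)-\Psi(E+1/N)\ge D^{-7}.\tag{6}$$

Since $D^{-7}-\frac13D^{-8}>D^{-8}$, every seeding within $D^{-8}$ of the optimum is canonical and has minimum energy. Computing its energy decides the instance of Lemma 4. This proves part 1 with $C=8c$.

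By (6), the minimum energy is at most $E^*$ if and only if
$$\mathrm{OPT}\ge\Psi(E^*)-D^{-8}.$$
If $f$ is a rational function over $\mathbb Q$, then $a,q,\theta,\kappa,\gamma$ and $g_1''(r_0)$ are fixed rationals. This threshold and all matrix entries are then computable in polynomial time, and they have polynomially bounded numerators and denominators. This proves part 2. ∎

## 5. Proof of Theorem 2

The auxiliary notation in this section is independent of that in Sections 2–4.

Given an outcome of a tournament, make each loser a child of the player who beat them. The result is the *binomial tree* $\mathcal B_d$. Call the number of children of a node its *degree*. The root has degree $d$, and the children of a node of degree $t$ have degrees $0,\dots,t-1$. Thus exactly $\binom{d-1-t}{j-1}$ nodes at depth $j\ge1$ have degree $t$.

A *placement* is a bijection from the players to the nodes of $\mathcal B_d$ that puts $v^*$ at the root. Every placement arises from some seeding and some outcome [10].

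We reduce from satisfiability of CNF formulas in which each literal occurs at most twice, which is NP-complete [9]. We first encode the formula in a placement problem and then turn that problem into a monotonic matrix.

### A layered placement problem

Choose the least $s\ge1$ such that $2^s$ is at least the number of variables plus the number of clauses. Put $d=2s+4$, so that $n=2^d$ is polynomial in the size of the formula.

The players are the nodes of a *reference copy* of $\mathcal B_d$, and $v^*$ is its root. *Layer* $V_j$ consists of the players of reference depth $j$. Write $X=V_{s+1}$, $Y=V_{s+2}$ and $Z=V_{s+3}$.

Layer $X$ has $\binom{2s}{s}\ge2^s$ players of reference degree 3, and at least as many of reference degree 1. For each variable $x_i$, choose its own players $p_i,p_i'\in X$, of degrees 3 and 1 respectively. Identify the literal $x_i$ with the degree-2 child of $p_i$, and the literal $\neg x_i$ with the child of $p_i'$.

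For each clause $C$, choose its own player $z_C\in Z$. There are enough of these, since each degree-3 player in $X$ has grandchildren.

Let $t^*(v)$ be the reference degree of $v$, except that $t^*(v)=2$ for every literal. Within each layer, assign ranks $\mathrm{rk}(v)=1,2,\dots$ in order of non-increasing $t^*$.

Put $\Lambda=4n^2$. For $u\in X$ and $v\in Y$, define
$$\beta(u,v)=\begin{cases}
2\,\mathrm{rk}(\neg v)&\text{if }u=p_i\text{ and }v\in\{x_i,\neg x_i\},\\
0&\text{if }u=p_i'\text{ and }v\in\{x_i,\neg x_i\},\\
0&\text{if }v\text{ is not a literal and }u\text{ is its reference parent},\\
\Lambda&\text{otherwise.}
\end{cases}$$
For $u\in Y$ and $v\in Z$, put $\mu(u,v)=1$ if $v=z_C$ for a clause $C$ and $u$ is not a literal of $C$. Otherwise put $\mu(u,v)=0$.

For $u\in V_j$ and $v\in V_{j+1}$, define
$$w(u,v)=\begin{cases}
\Lambda\,\mathrm{rk}(u)+\beta(u,v)&\text{if }u\in X,\\
\mathrm{rk}(u)+\mu(u,v)&\text{if }u\in Y,\\
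0&\text{otherwise.}
\end{cases}$$
Since $0\le\beta\le\Lambda$ and $0\le\mu\le1$,
$$w(u,v)\text{ is non-decreasing in }\mathrm{rk}(u)\text{ for each fixed }v.\tag{7}$$

A placement is *layered* if each $V_j$ occupies depth $j$. Its *cost* is the sum of $w$ over its parent–child pairs. Define
$$T_X=\Lambda\sum_{u\in X}\mathrm{rk}(u)t^*(u),\qquad T_Y=\sum_{v\in Y}\mathrm{rk}(v)t^*(v).$$
Note that $T_Y\le3n^2<\Lambda$.

**Lemma 8.** *The formula is satisfiable if and only if some layered placement has cost at most $T_X+T_Y$.*

*Proof.* Let $t(v)$ and $\mathrm{par}(v)$ denote the degree and parent of $v$ in a layered placement. Its cost is
$$\Lambda\sum_{u\in X}\mathrm{rk}(u)t(u)+\sum_{v\in Y}\bigl[\beta(\mathrm{par}(v),v)+\mathrm{rk}(v)t(v)\bigr]+\sum_{z\in Z}\mu(\mathrm{par}(z),z).\tag{8}$$

Suppose there is a satisfying assignment. Start from the reference placement, and exchange the players $x_i$ and $\neg x_i$ whenever $x_i$ is false. Every true literal now has degree 2. Assign each clause to a true literal in it. Each literal receives at most two clauses, so we can permute $Z$ to make every $z_C$ a child of its assigned literal.

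The first term of (8) is then $T_X$, and the third is zero. The two literals of variable $i$ together contribute $2\,\mathrm{rk}(x_i)+2\,\mathrm{rk}(\neg x_i)$ to the second term. So the second term is $T_Y$.

Conversely, suppose a layered placement has cost at most $T_X+T_Y$. By the rearrangement inequality, the first term of (8) is at least $T_X$. Since $T_Y<\Lambda$, no pair with $\beta=\Lambda$ is used. So every non-literal in $Y$ has its reference parent, and each literal of variable $i$ has parent $p_i$ or $p_i'$.

It follows that $(t(p_i),t(p_i'))\in\{(2,2),(3,1),(4,0)\}$, while all other players in $X$ have their reference degrees. The number of degree-3 nodes at this depth is fixed, so $(3,1)$ occurs for every $i$. Let $\ell_i$ be the literal child of $p_i$. Then $\neg\ell_i$ is the only child of $p_i'$, and it has degree zero.

Consider any $u\in X$ other than the players $p_i'$. On the children of $u$, both $t$ and $t^*$ take each of the values $0,\dots,t(u)-1$ once. By the rearrangement inequality,
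$$\sum_{v:\ \mathrm{par}(v)=u}\mathrm{rk}(v)t(v)\ \ge\sum_{v:\ \mathrm{par}(v)=u}\mathrm{rk}(v)t^*(v).$$
The only players of $Y$ not covered by these inequalities are the $\neg\ell_i$. Their terms in $T_Y$ are supplied by $\beta(p_i,\ell_i)=\mathrm{rk}(\neg\ell_i)\,t^*(\neg\ell_i)$. Thus the second term of (8) is at least $T_Y$, and the third must be zero.

So each $z_C$ is a child of a literal of $C$. That literal has positive degree, and is therefore one of the $\ell_i$. Setting every $\ell_i$ true satisfies the formula. ∎

### The monotonic matrix

Order the players so that a layer of higher index is stronger and, within a layer, a smaller rank is stronger. Put
$$W=1+\max w,\qquad T=T_X+T_Y+W\sum_{v\ne v^*}\bigl(n-\mathrm{rk}(v)\bigr).$$
For $u\in V_i$ weaker than $v\in V_j$, define
$$c(u,v)=\begin{cases}
0&\text{if }j=i,\\
w(u,v)+W\bigl(n-\mathrm{rk}(v)\bigr)&\text{if }j=i+1,\\
T+Wn&\text{if }j\ge i+2.
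\end{cases}$$
For a positive integer $K$ to be chosen, set
$$P_{uv}=2^{-1-Kc(u,v)},\qquad P_{vu}=1-P_{uv}.$$

We claim that $c(u,v)$ does not decrease when $u$ is replaced by a weaker player or $v$ by a stronger one. If $u$ is replaced within its layer, this follows from (7). If $v$ is replaced within its layer, it follows from $0\le w<W$. If the layer changes, it holds because all values in the middle case lie in $[0,Wn]$. The weaker player also wins every match with probability at most $1/2$. Hence $P$ is monotonic.

Define the *price* of a placement as the sum of $c(u,v)$ over its parent–child pairs in which the parent $u$ is weaker than the child $v$. A layered placement has price equal to its cost plus $T-T_X-T_Y$.

Every placement of price at most $T$ is layered. Indeed, in such a placement a child's layer index exceeds its parent's by at most one. So each player's layer index is at most their depth. Layer indices and depths have the same sum, so equality holds for every player.

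By Lemma 8, a placement of price at most $T$ therefore exists if and only if the formula is satisfiable.

An outcome of price $m$ has probability between $2^{-n-Km}$ and $2^{-Km}$, and each seeding has $2^{n-1}$ outcomes. Prices are integers. Consequently:

- If the formula is satisfiable, then $\mathrm{OPT}\ge2^{-n-KT}$.
- If it is not, then $\mathrm{OPT}\le2^{\,n-K(T+1)}$.

These bounds differ by a factor of $2^{K-2n}$. All values of $c$ are polynomial in $n$, so $L\le Kn^{c_0}$ for an absolute constant $c_0$. Take $K=n^e$, where $e\ge3$ is a fixed integer with $(e+c_0)(1-\varepsilon)\le e-1$. The reduction then runs in polynomial time, and
$$L^{1-\varepsilon}\le n^{e-1}<K-2n.$$
A $2^{L^{1-\varepsilon}}$-approximation would thus decide satisfiability. ∎

## 6. Remaining questions

Theorem 2 uses very small probabilities and a weak favorite. It cannot extend to a strongest favorite, who wins with probability at least $1/n$ under every seeding. For that case, Theorem 1 excludes an FPTAS but leaves open whether there is a PTAS, even in the Bradley–Terry model.

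## References

1. H. Aziz, S. Gaspers, S. Mackenzie, N. Mattei, P. Stursberg, T. Walsh. Fixing a balanced knockout tournament. *AAAI*, 2014.
2. V. Blažej, S. Gupta, M. S. Ramanujan, P. Strulo. On controlling knockout tournaments without perfect information. arXiv:2408.15068, 2024.
3. K. Chatterjee, R. Ibsen-Jensen, J. Tkadlec. Robust draws in balanced knockout tournaments. *IJCAI*, 2016.
4. L. E. Dubins, L. J. Savage. *How to Gamble If You Must*. McGraw-Hill, 1965.
5. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
6. J. Horen, R. Riezman. Comparing draws for single elimination tournaments. *Operations Research* 33, 1985.
7. C. Konicki, V. Vassilevska Williams. Bribery in balanced knockout tournaments. *AAMAS*, 2019.
8. Y. Liu, J. Peng, Z. Wang, M. Xiao. The role of degrees and acyclic neighborhoods in the complexity of tournament fixing. arXiv:2602.13422, 2026.
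9. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics* 8, 1984.
10. V. Vassilevska Williams. Fixing a tournament. *AAAI*, 2010.
11. T. Vu, A. Altman, Y. Shoham. On the complexity of schedule control problems for knockout tournaments. *AAMAS*, 2009.
12. T. Vu, Y. Shoham. Optimal seeding in knockout tournaments. *AAMAS*, 2010.
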